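# On Principal Component Analysis with Pure Differential Privacy in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many observations a polynomial-time algorithm needs in order to find principal components under pure $\epsilon$-differential privacy. For sub-Gaussian data in dimension $d$, a sample of order $d/\alpha^2+dk\log\{d/(\alpha\epsilon)\}/(\alpha\epsilon)$ suffices to find $k$ directions that capture a fraction $1-\alpha$ of the largest possible variance. No eigengap is required, and the scale of the data need only be known within a doubly exponential range. A lower bound shows that this sample size is optimal up to its single logarithm, and up to a constant when $k$ is bounded and $\alpha$ is polynomially small. The main tool is a convex loss of small sensitivity, built from the unconstrained quartic representation of a leading direction.

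## 1. Introduction

Principal component analysis (PCA) is routinely applied to genetic and medical records, for instance to adjust association studies for ancestry (Price et al., 2006). High dimensional summaries of such records can reveal who took part in a study (Homer et al., 2008). Differential privacy (Dwork et al., 2006) protects against this, and it is natural to ask how many additional observations the protection costs.

To state the question formally, let $x_1,\dots,x_n\in\mathbb R^d$ be i.i.d. with second moment matrix $\Sigma$, whose eigenvalues are $\lambda_1\ge\dots\ge\lambda_d$. We seek orthonormal vectors $u_1,\dots,u_k$ with
$$\sum_{j=1}^k u_j^T\Sigma u_j\ \ge\ (1-\alpha)\sum_{j=1}^k\lambda_j. \tag{1}$$
An algorithm $\mathcal A$ is $(\epsilon,\delta)$-private if $\Pr\{\mathcal A(D)\in E\}\le e^\epsilon\Pr\{\mathcal A(D')\in E\}+\delta$ for all events $E$ and all datasets $D,D'$ that differ in one record. The case $\delta=0$ is called pure privacy, or $\epsilon$-privacy. Without privacy, a sample of order $d/\alpha^2$ suffices for (1).

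Early private methods were designed for records of bounded norm. On nearly isotropic data, the pure mechanisms of Chaudhuri et al. (2013) and Kapralov and Talwar (2013) need about $d^2$ observations, and the approximate mechanism of Dwork et al. (2014) needs about $d^{3/2}$. Nearly linear sample sizes were later reached in two ways. One gives up computational efficiency (Liu, Kong and Oh, 2022; Asi et al., 2023). The other gives up purity. Liu, Kong, Jain and Oh (2022) treated $k=1$ under an eigengap, and Düngler and Sanyal (2025) extended their method to $k>1$ with bounds that are not tight in $k$.

Most recently, Gu et al. (2026) removed the eigengap for $k=1$. For Gaussian data they attain the rate $d/\alpha^2+d/(\alpha\epsilon)$ conjectured by Brown (2026), up to polylogarithmic factors, with $\delta>0$ and with $\lambda_1$ known. They leave open the unknown scale and the logarithmic overhead. To our knowledge, no polynomial-time algorithm with pure privacy was known to succeed with a nearly linear number of observations, even for $k=1$ and Gaussian data.

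### 1.1 Main contribution

We give such an algorithm for every $k$. For constant failure probability, Theorem 1 shows that it achieves (1) with
$$n\ \asymp\ \frac d{\alpha^2}+\frac{dk}{\alpha\epsilon}\log\frac{d}{\alpha\epsilon}. \tag{2}$$
The first term has no logarithm, and the algorithm estimates the scale privately. If $\delta>0$ is allowed, the factor $k$ can be replaced by $\{k\log(1/\delta)\}^{1/2}$.

Theorem 2 shows that every $\epsilon$-private algorithm for sub-Gaussian data needs a sample of order $d/\alpha^2+d\{k+\log(1/\alpha)\}/(\alpha\epsilon)$. Thus polynomial time costs at most one logarithm, and some logarithm is unavoidable for this class. For exactly Gaussian data with $k=1$, we do not determine whether the logarithm in (2) is needed.

Our starting point is the idea that Laha et al. (2021) used for inference in sparse canonical correlation analysis. They write the leading directions as the minimizers of an unconstrained quartic loss, which is convex near its minimizers and whose minimum encodes the leading correlation. We express the quartic as a maximum of quadratic forms, retain only the convex ones, and let the same maximum discard observations at a fixed price. The resulting loss is convex and has small sensitivity on every dataset (Lemma 2). We then prove that, on typical data, no observation is discarded at the points that the mechanism is likely to output.

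## 2. Mathematical Formalism

### 2.1 Structural Assumptions

The following assumptions are used only for accuracy. Privacy and running time are guaranteed for arbitrary datasets.

**Assumption 1 (Sub-Gaussian tails).** For a known $K\ge1$, we have $E\exp\{(u^Tx_1)^2/K^2\}\le2$ whenever $u^T(\Sigma+\lambda_kI)u\le1$.

Every centered Gaussian law satisfies this with $K^2=8/3$. For $k=1$ it says only that the sub-Gaussian norm of $x_1$ is of order $\lambda_1^{1/2}$.

**Assumption 2 (Range).** For a known $R\ge2$, we have $R^{-1}\le\lambda_k\le\lambda_1\le R$.

The sample size will depend on $R$ only through $\log\log R$.

### 2.2 Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\preceq$ for the positive semidefinite order. The sample second moment matrix is $\hat\Sigma=n^{-1}\sum_ix_ix_i^T$. Two datasets are neighbors if they differ in one record. The letters $c$ and $C$ denote positive constants that depend at most on $K$.

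Throughout, $1\le k\le d$, $\epsilon\in(0,1]$, $\delta\in[0,1/e]$ and $\alpha,\zeta\in(0,1/2)$, where $\zeta$ is the failure probability. We put
$$d_\zeta=d+\log(1/\zeta),\qquad k_\delta=\min\big[k,\ 2\{k\log(1/\delta)\}^{1/2}\big],\qquad k_0=k .$$
As is usual, random sampling steps are carried out in real arithmetic.

## 3. Methodology

We first describe what an efficient pure mechanism requires of a loss. We then construct such a loss for PCA and explain why simpler choices fall short.

### 3.1 The Exponential Mechanism in General

Suppose a loss $F_D$ has sensitivity $\Delta$, meaning that $|F_D(v)-F_{D'}(v)|\le\Delta$ for all $v$ and all neighbors $D,D'$. A draw from the density proportional to $\exp(-\beta F_D)$ is then $2\beta\Delta$-private (McSherry and Talwar, 2007). In dimension $d$, the excess loss of such a draw is typically of order $d/\beta$. A nearly linear sample size therefore calls for $\Delta$ close to $1/n$, with no factor of $d$.

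**Remark 1 (Convexity on every dataset).** Privacy is a worst-case requirement, so the sampler must be correct on all datasets, including those far from the model. This can be arranged when $F_D$ is always convex.

### 3.2 The Exponential Mechanism for PCA

Up to a factor of two, the loss in the next lemma is that of Laha et al. (2021, Lemma 1) with identity marginal covariances and the two directions set equal.

**Lemma 1.** *Let $S\succeq0$ have largest eigenvalue $s>0$, and let $h(v)=\|v\|^4/2-v^TSv$. Then*
$$h(v)=\max_{\theta\in\mathbb R}\{v^T(\theta I-S)v-\theta^2/2\},$$
*and $h$ attains its minimum $-s^2/2$ exactly at the leading eigenvectors of length $s^{1/2}$. The same maximum taken over $\theta\ge s$ is convex in $v$. It equals $h(v)$ if $\|v\|^2\ge s$, and $v^T(sI-S)v-s^2/2$ otherwise.*

Both the objective and the constraint $\theta I\succeq S$ are monotone under deletion of an observation. We use this to control sensitivity. For a dataset $y=(y_1,\dots,y_n)$ and weights $\omega\in[0,1]^n$, let $S_\omega=n^{-1}\sum_i\omega_iy_iy_i^T$. Given $\tau,\gamma>0$, define
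$$f_v(\theta,\omega)=v^T(\theta I-S_\omega)v-\frac{\theta^2}2+\gamma\log\det(\theta I-S_\omega)-\frac\tau n\sum_{i=1}^n(1-\omega_i),$$
$$F_y(v)=\max\{f_v(\theta,\omega):\ \omega\in[0,1]^n,\ \theta I\succ S_\omega\}. \tag{3}$$
The last term of $f_v$ charges $\tau/n$ for each discarded observation. The determinant keeps $\theta$ slightly above the spectrum, which will allow us to dispense with an eigengap.

**Lemma 2.** *Let $\tau\ge1$ and $\gamma d\le1$. The following hold for every dataset $y$.*

1. *$F_y$ is convex, and it is $10\tau^{1/2}$-Lipschitz on the unit ball.*
2. *If $y$ and $y'$ are neighbors, then $|F_y(v)-F_{y'}(v)|\le\tau/n$ for all $v$.*
3. *On the unit ball, $F_y$ can be evaluated within $\xi$ in time polynomial in the input size and $\log(1/\xi)$.*
4. *The map $t\mapsto-F_{\sqrt t\,y}(0)$ is nondecreasing.*

Both lemmas are proved in Supplement C. By Lemma 1, the value $-F_y(0)$ should be close to $s^2/2$. The loss therefore supplies a private estimate of the scale as well as of the direction.

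We use the following parameters, where $C_0$ depends only on $K$:
$$\tau=C_0\log\frac n\zeta,\qquad \epsilon_1=\frac{\epsilon}{14k_\delta},\qquad \beta=\frac{n\epsilon_1}{\tau},\qquad \gamma=\frac{120}\beta,\qquad w=\frac{\zeta}{2000k}.$$
Let $\mathcal T=\{2^l:l\in\mathbb Z,\ |l|\le\log_2R+4\}$. Let $\mathcal Y=\eta\mathbb Z^d\cap[-1,1]^d$, where $\eta$ is the largest power of two not exceeding $10^{-5}\alpha d^{-1/2}$. Put $\xi=\epsilon_1w/(2|\mathcal Y|)$.

**Algorithm 1.** For $j=1,\dots,k$, let $P$ be the projector onto the orthogonal complement of $v_1,\dots,v_{j-1}$. Write $y^t=(\sqrt t\,Px_i)_{i\le n}$, and perform the following round.

- **Stage 1 (scale).** For each $t\in\mathcal T$, deterministically compute $\tilde m(t)$ within $\tau/n$ of $m(t)=-F_{y^t}(0)$. Draw $t$ with probability proportional to $\exp\{-\beta\,\mathrm{dist}(\tilde m(t),[1,10])\}$.
- **Stage 2 (trial).** Draw a point whose law is within total variation $\xi$ of the density proportional to $\exp(-\beta F_{y^t})$ on the unit ball. Round its coordinates toward zero to obtain a point of $\mathcal Y$. With probability $w$, replace it by a uniform point of $\mathcal Y$. Call the result $v$.
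- **Stage 3 (selection).** Accept $v$ if $\|v\|^2\ge1/1000$. Otherwise give up with probability $w$, and return to Stage 2 with probability $1-w$.

Set $v_j=v$ if a point $v$ with $Pv\ne0$ was accepted. Otherwise let $v_j$ be the first coordinate vector $e$ with $Pe\ne0$. After round $k$, output the Gram–Schmidt orthonormalization $u_1,\dots,u_k$ of $v_1,\dots,v_k$.

### 3.3 Subtleties with Other Losses

This subsection is informal and is not used in the proofs. The Rayleigh quotient on the sphere has sensitivity of order $\max_i\|x_i\|^2/n$, which can be $d\lambda_1/n$. This is the source of the earlier quadratic sample sizes. Replacing $(x_i^Tv)^2$ by $\min\{(x_i^Tv)^2,\tau\}$ repairs the sensitivity, but we know of no sampler for the resulting density that works on every dataset.

The convex loss $v^T(\theta I-S)v$ with a fixed $\theta$ has a different drawback. If the leading eigenvalue is isolated, then $\theta$ must lie within about $\alpha/d$ of it for the leading direction to dominate a draw. In (3), the quartic places $\theta$ at this distance automatically. For the same reason, it would not be enough to approximate $F_y$ uniformly within $\alpha$. We need exact agreement with an explicit loss on most of the probability mass, and this is why $\tau$ is logarithmic in $n$.

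## 4. Finite Sample Theory for the Private Estimator

**Theorem 1.** *There are constants $C_0$ and $C$, depending only on $K$, such that the following holds. Suppose*
$$n\ \ge\ C\left[\frac{d_\zeta}{\alpha^2}+\frac{k_\delta\log(n/\zeta)}{\epsilon}\left\{\frac{d_\zeta}{\alpha}+\log\log(4R)\right\}\right]. \tag{4}$$

1. *Algorithm 1 is $(\epsilon,\delta)$-private. In particular, it is $\epsilon$-private when $\delta=0$.*
2. *On every dataset, its expected running time is polynomial in the input size, $\log R$ and $1/\zeta$.*
3. *Under Assumptions 1 and 2, with probability at least $1-\zeta$,*
$$u_j^T\Sigma u_j\ge(1-\alpha)\lambda_j\qquad(j=1,\dots,k).$$

The conclusion controls each component separately, so it is stronger than (1). If $\delta=0$, $\zeta=1/3$ and $\log\log(4R)\le d$, then (4) holds at the sample size (2). The numerical constants and the degree of the running time have not been optimized.

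**Theorem 2.** *There are absolute constants $c,d_0,K_0$ with the following property. Let $d\ge d_0$, $k\le d/4$ and $\alpha\le1/8$. Suppose an $\epsilon$-private algorithm achieves (1) with probability at least $2/3$ for every law satisfying Assumptions 1 and 2 with $K=K_0$ and $R=2$. Then*
$$n\ \ge\ c\left[\frac d{\alpha^2}+\frac{d\{k+\log(1/\alpha)\}}{\alpha\epsilon}\right].$$
*If success is required only for the Gaussian laws in this class, then $n\ge c\{d/\alpha^2+dk^{1/2}/(\alpha\epsilon)\}$.*

For sub-Gaussian data, the two theorems differ by at most the factor $\log\{d/(\alpha\epsilon)\}$. They match up to a constant if $\epsilon\ge k\alpha\log\{d/(\alpha\epsilon)\}$, in which case pure privacy costs only a constant factor in sample size. They also match if $k$ is bounded and $\alpha$ is at most a fixed positive power of $\epsilon/d$.

**Remark 2.** Theorem 1 concerns captured variance. Liu, Kong, Jain and Oh (2022) and Gu et al. (2026) also prove bounds on the angle to the leading eigenspace when $\delta>0$. Our result does not subsume those bounds for small angles.

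---

# Supplement

## A. Connection to Related Literature

Quartic representations of leading directions rest on the theorem of Eckart and Young (1936); see also Auchmuty (1989). Janková and van de Geer (2021) used one for inference in sparse PCA, and Laha et al. (2021) developed the version for canonical correlations. In those papers the convexity of the loss supports a bias correction. Here it supports sampling.

Charging a price for discarded records is a form of Lipschitz extension, familiar from private graph statistics (Chen and Zhou, 2013; Kasiviswanathan et al., 2013). Weights constrained by a bound on the weighted covariance appear in robust PCA (Jambulapati et al., 2020). Hopkins et al. (2022, 2023) combined convex programs with the exponential mechanism to estimate means and covariances efficiently under pure privacy. Their covariance estimator uses at least of order $d^2$ observations.

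Several other devices are borrowed. The barrier calculation follows the style of Batson et al. (2012), and Stage 3 is the private selection rule of Liu and Talwar (2019). Deflation was used by Kapralov and Talwar (2013) and studied by Jambulapati et al. (2024). Using privacy to decouple earlier outputs from a single observation follows Gu et al. (2026). Theorem 2 is a packing argument of the kind introduced by Hardt and Talwar (2010). The new elements are the loss (3) and the analysis of its Gibbs measure in Supplement D.

## B. Proof Preliminaries

**Fact 1** (Dwork et al., 2006; McSherry and Talwar, 2007; Bun and Steinke, 2016). The mechanism of Section 3.1 is $2\beta\Delta$-private. Under $\epsilon$-privacy, changing $l$ records changes probabilities by a factor of at most $e^{l\epsilon}$. An adaptive composition of $k$ mechanisms, each $\epsilon_0$-private, is $k\epsilon_0$-private. For every $\delta>0$ it is also $(k\epsilon_0^2/2+\epsilon_0\{2k\log(1/\delta)\}^{1/2},\delta)$-private.

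**Fact 2** (Vershynin, 2010, Remark 5.40). Let $z_1,\dots,z_n\in\mathbb R^d$ be i.i.d. with $E\exp\{(u^Tz_1)^2/K^2\}\le2$ for all unit $u$. If $n\ge Cd_\zeta/\alpha^2$, then $\|n^{-1}\sum_iz_iz_i^T-Ez_1z_1^T\|\le\alpha/40$ with probability at least $1-\zeta/4$.

**Fact 3** (Applegate and Kannan, 1991; Lovász and Simonovits, 1993). Let $g$ be convex and $L$-Lipschitz on the unit ball of $\mathbb R^d$. A Metropolis random walk comes within total variation $\xi$ of the density proportional to $e^{-g}$ in a number of steps polynomial in $d$, $L$ and $\log(1/\xi)$.

If the walk takes $N$ steps and $g$ is evaluated within $\xi'$, each acceptance probability changes by at most $2\xi'$. By coupling, this adds at most $2N\xi'$ to the total variation error.

**Fact 4** (Meckes, 2019, Chapter 5). Let $U$ be a uniformly distributed $d\times k$ matrix with orthonormal columns, where $k<d$ and $d\ge3$. If $g$ is 1-Lipschitz in the Frobenius norm, then $\Pr\{g(U)\ge Eg(U)+z\}\le e^{-cdz^2}$ for $z>0$, with $c$ absolute.

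## C. Proof of Lemmas in Section 3

**Proof of Lemma 1.** The function $\theta\|v\|^2-\theta^2/2$ is concave with maximizer $\theta=\|v\|^2$. This gives both the unrestricted and the restricted maximum. Next, $h(v)\ge\|v\|^4/2-s\|v\|^2\ge-s^2/2$, with equality exactly at the stated vectors. Finally, for $\theta\ge s$ each quadratic form is convex, and hence so is their maximum. ∎

**Proof of Lemma 2.** The function $f_v$ is concave in $(\theta,\omega)$. It tends to $-\infty$ as $\theta\to\infty$ or as $\theta I-S_\omega$ approaches singularity, so the maximum is attained.

For each feasible $(\theta,\omega)$, the map $v\mapsto f_v(\theta,\omega)$ is convex. Hence $F_y$ is convex. Let $\|v\|\le1$. Since $\log\det(\theta I-S_\omega)\le d\log\theta$, any maximizer satisfies
$$-1/2-\tau\le f_v(1,0)\le f_v(\theta,\omega)\le2\theta-\theta^2/2 .$$
Thus $\theta\le5\tau^{1/2}$, and the subgradient $2(\theta I-S_\omega)v$ has norm at most $10\tau^{1/2}$. This proves part 1.

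Let $y$ and $y'$ differ at index $i$, and let $(\theta,\omega)$ be a maximizer for $y$. Setting $\omega_i=0$ increases $\theta I-S_\omega$ in the semidefinite order and costs at most $\tau/n$. The new pair is feasible for both datasets and has the same value for both. Therefore $F_{y'}(v)\ge F_y(v)-\tau/n$, and part 2 follows by symmetry.

Stationarity in $\theta$ gives $\gamma\,\mathrm{tr}(\theta I-S_\omega)^{-1}=\theta-\|v\|^2\le5\tau^{1/2}$. We may therefore restrict (3) to the compact convex set on which $\theta\le5\tau^{1/2}$ and $\theta I-S_\omega\succeq\gamma(5\tau^{1/2})^{-1}I$. The logarithms of its inner radius and of the Lipschitz constant of $f_v$ on it are polynomially bounded in the input size. The ellipsoid method (Grötschel et al., 1988) gives part 3.

Finally, increasing $t$ shrinks the feasible set and decreases $f_0$ pointwise, which gives part 4. ∎

## D. Proof of Theorem 1

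### D.1 Preliminaries

Put $K_1^2=24K^2$. We choose $C_0$ large and then $C$ large. Condition (4) then gives
$$\beta\ge\frac{2500\{d+2\log(1/w)\}}{\alpha},\qquad \beta\ge3\log\frac{|\mathcal T|}w,\qquad \gamma d\le10^{-4},\qquad \frac\tau n\le\frac1{100},\qquad \frac\beta n\le\frac1{2K_1^2}. \tag{5}$$
Also $\beta\tau/n=\epsilon_1\le1$.

For a dataset $y$, let $S=n^{-1}\sum_iy_iy_i^T$ and $s=\|S\|$. Fixing all weights at one in (3) gives the unweighted loss
$$F^0(v)=\Psi(\|v\|^2)-v^TSv,\qquad \Psi(r)=\max_{\theta>s}\{\theta r-\theta^2/2+\gamma\log\det(\theta I-S)\}.$$
Clearly $F_y\ge F^0$. The maximizer $\theta(r)$ is the unique solution in $(s,\infty)$ of
$$\theta-r=\gamma\,\mathrm{tr}(\theta I-S)^{-1}, \tag{6}$$
and $\Psi'(r)=\theta(r)$. The left side of (6) minus the right side increases in $\theta$ and decreases in $r$ and in $S$. Hence $\theta(r)$ is nondecreasing in $r$, and also in $S$ for the semidefinite order. Moreover, (6) implies
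$$\{\theta(r)-r\}\{\theta(r)-s\}\le\gamma d. \tag{7}$$
Let $p$ and $p^0$ be the probability measures on the unit ball with densities proportional to $e^{-\beta F_y}$ and $e^{-\beta F^0}$.

### D.2 Proof architecture

Step 1 proves privacy and bounds the running time. Step 2 shows that $p^0$ produces a good direction. Step 3 transfers this to $p$ for a class of regular datasets, and Step 4 shows that regularity is likely. Step 5 analyzes one round, and Step 6 handles the dependence between rounds.

### D.3 Step 1: privacy and running time

Fix the outputs of the earlier rounds, so that $P$ is fixed. By Lemma 2, $\tilde m(t)$ has sensitivity at most $3\tau/n$. Stage 1 is therefore $6\epsilon_1$-private.

With an exact sampler, a trial would be $2\epsilon_1$-private, and every point of $\mathcal Y$ would have probability at least $w/|\mathcal Y|$. The approximate sampler changes each of these probabilities by at most $\xi$, hence by a factor in $[e^{-\epsilon_1},e^{\epsilon_1}]$. An actual trial is thus $4\epsilon_1$-private.

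Let $\pi$ be the law of a trial and $a$ its acceptance probability. Stages 2 and 3 return a given acceptable point $v$, or give up, with respective probabilities
$$\frac{\pi(v)}{w+(1-w)a}\qquad\text{and}\qquad\frac{w(1-a)}{w+(1-w)a}. \tag{8}$$
Between neighbors, each numerator and denominator changes by a factor of at most $e^{4\epsilon_1}$. A whole round is therefore $\epsilon_0$-private, with $\epsilon_0=14\epsilon_1=\epsilon/k_\delta$.

If $k_\delta=k$, Fact 1 gives $\epsilon$-privacy. Otherwise it gives $(\epsilon',\delta)$-privacy with $\epsilon'\le\epsilon/8+\epsilon/\sqrt2\le\epsilon$. In both cases $k\epsilon_0^2\le1$.

The expected number of trials in a round is at most $1/w$, and $\log(1/\xi)$ is polynomially bounded. Lemma 2 and Fact 3 now give the running time.

### D.4 Step 2: the unweighted measure

**Lemma 3.** *If $1\le s\le5$, then*
$$p^0\{\|v\|^2\ge1/960\}\ge1/24,\qquad p^0\big[\beta\,v^T(sI-S)v>d+2\log(1/w)\big]\le w .$$

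*Proof.* Let $\theta_1=\theta(1/2)$. By (7), $s<\theta_1\le s+2\gamma d$, so $1/2\le\theta_1-1/2\le5$. Let $\varphi$ be the Gaussian measure on $\mathbb R^d$ with density proportional to $\exp\{-\beta v^T(\theta_1I-S)v\}$, and write $r=\|v\|^2$. By (6), the mean of $r$ under $\varphi$ is
$$\mu=\frac{\theta_1-1/2}{2\beta\gamma}\in\Big[\frac1{480},\frac1{48}\Big].$$
The second moment of $r$ is at most $3\mu^2$. The Paley–Zygmund inequality gives $\varphi(r\ge\mu/2)\ge1/12$, and Markov's inequality gives $\varphi(r>1/2)\le1/24$. Hence $\varphi(1/960\le r\le1/2)\ge1/24$.

On the unit ball, the ratio $dp^0/d\varphi$ is proportional to $\exp[\beta\{\theta_1r-\Psi(r)\}]$. This is nondecreasing for $r\le1/2$, because $\Psi'(r)=\theta(r)\le\theta_1$ there. Consequently
$$\frac{p^0(r<1/960)}{p^0(1/960\le r\le1/2)}\le\frac{\varphi(r<1/960)}{\varphi(1/960\le r\le1/2)}\le23,$$
which proves the first claim.

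For the second, write $F^0(v)=q(v)+g(\|v\|^2)$, where $q(v)=v^T\{\theta(0)I-S\}v$ and $g(r)=\Psi(r)-\theta(0)r$. The function $g$ is nondecreasing. Substituting $v=\sqrt2\,z$ gives
$$\int_{\|v\|\le1}e^{-\beta q(v)/2-\beta g(\|v\|^2)}\,dv\le2^{d/2}\int_{\|z\|\le1}e^{-\beta q(z)-\beta g(\|z\|^2)}\,dz .$$
Thus $\int e^{\beta q/2}\,dp^0\le2^{d/2}$. Markov's inequality and the bound $q(v)\ge v^T(sI-S)v$ finish the proof. ∎

### D.5 Step 3: the weights are inactive on regular data

Let $\mathcal G=\{v:\max_i(y_i^Tv)^2\le\tau/2\}$. Call the dataset $y$ *regular* if
$$\max_i\ \gamma\,y_i^T\{\theta(0)I-S\}^{-1}y_i\le\tau/2\qquad\text{and}\qquad p^0(\mathcal G^c)\le1/48. \tag{9}$$

**Lemma 4.** *If $y$ is regular, then $F_y=F^0$ on $\mathcal G$, and in particular $F_y(0)=\Psi(0)$. If also $1\le s\le5$, then*
$$p\{\|v\|^2\ge1/960\}\ge1/48,\qquad p\big[\beta\,v^T(sI-S)v>d+2\log(1/w)\big]\le2w .$$

*Proof.* Let $v\in\mathcal G$ and $r=\|v\|^2$. At the point $(\theta(r),\mathbf 1)$, the derivative of $f_v$ in $\theta$ vanishes. Since $\theta(r)\ge\theta(0)$, we also have
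$$n\frac{\partial f_v}{\partial\omega_i}=\tau-(y_i^Tv)^2-\gamma\,y_i^T\{\theta(r)I-S\}^{-1}y_i\ge0 .$$
By concavity this point is a maximizer in (3), so $F_y(v)=F^0(v)$.

Let $Z$ and $Z^0$ be the normalizing constants of $p$ and $p^0$. Since $F_y\ge F^0$, with equality on $\mathcal G$, we have $(47/48)Z^0\le Z\le Z^0$. Hence $p^0(E)-1/48\le p(E)\le2p^0(E)$ for every event $E$. Now apply Lemma 3. ∎

### D.6 Step 4: a leave-one-out criterion for regularity

Let $S_{-i}=S-y_iy_i^T/n$, and define $\Psi_{-i}$, $\theta_{-i}$, $F^0_{-i}$ and $p^0_{-i}$ using $S_{-i}$ in place of $S$. Put
$$M_i=\{\theta_{-i}(0)I-S_{-i}\}^{-1},\qquad W_i=\int e^{\beta(y_i^Tv)^2/n}\,1\{(y_i^Tv)^2>\tau/2\}\,dp^0_{-i}(v).$$
Call the index $i$ *bad* if $\|S_{-i}\|\le10$ and at least one of the inequalities $\gamma y_i^TM_iy_i>\tau/4$ and $W_i>1/(96n)$ holds.

**Lemma 5.**

1. *If $s\le10$ and no index is bad, then $y$ is regular.*
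2. *Fix all records other than $y_i$. If $E\exp\{(u^Ty_i)^2/K_1^2\}\le2$ for all $\|u\|\le1$, then $i$ is bad with probability at most $200n\exp\{-\tau/(44K_1^2)\}$.*

*Proof.* For part 1, we have $\|S_{-i}\|\le10$ for every $i$, and therefore
$$z_i:=\frac{y_i^TM_iy_i}n\le\frac{\tau}{4\gamma n}=\frac{\epsilon_1}{480}\le\frac1{480}.$$
Since $\theta(0)\ge\theta_{-i}(0)$, the Sherman–Morrison formula gives
$$\gamma\,y_i^T\{\theta(0)I-S\}^{-1}y_i\le\frac{\gamma y_i^TM_iy_i}{1-z_i}\le\frac\tau2 .$$
This is the first condition in (9).

Next, $\Psi\le\Psi_{-i}$ because $S\succeq S_{-i}$. For the reverse comparison, note that $y_i^T\{\theta_{-i}(r)I-S_{-i}\}^{-1}y_i/n\le z_i<1$. Hence $\theta_{-i}(r)>s$, so this value is feasible in the definition of $\Psi(r)$. The matrix determinant lemma then gives $\Psi(r)\ge\Psi_{-i}(r)+\gamma\log(1-z_i)$. Since $\beta\gamma=120$, it follows that
$$1\le\frac{e^{-\beta F^0(v)}}{e^{-\beta F^0_{-i}(v)}}\le(1-z_i)^{-120}e^{\beta(y_i^Tv)^2/n}\le2e^{\beta(y_i^Tv)^2/n}.$$
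The lower bound shows that the normalizing constant of $p^0$ is at least that of $p^0_{-i}$. The upper bound then gives $p^0\{(y_i^Tv)^2>\tau/2\}\le2W_i\le1/(48n)$. Summing over $i$ proves the second condition in (9).

For part 2, we may assume $\|S_{-i}\|\le10$. By (6) and (7), $\gamma\,\mathrm{tr}M_i=\theta_{-i}(0)\le11$. Diagonalizing $M_i$ and applying Jensen's inequality gives $E\exp\{y_i^TM_iy_i/(K_1^2\mathrm{tr}M_i)\}\le2$. Therefore
$$\Pr(\gamma y_i^TM_iy_i>\tau/4)\le2e^{-\tau/(44K_1^2)} .$$
By (5), the integrand in $W_i$ is at most $\exp\{(y_i^Tv)^2/K_1^2-\tau/(4K_1^2)\}$. The measure $p^0_{-i}$ does not depend on $y_i$ and is supported on the unit ball. Hence $EW_i\le2e^{-\tau/(4K_1^2)}$, and Markov's inequality completes the proof. ∎

### D.7 Step 5: one round

For a projector $P$ of rank $d-j+1$ with $j\le k$, let $\lambda_P=\|P\Sigma P\|$. By the Courant–Fischer theorem, $\lambda_k\le\lambda_j\le\lambda_P\le\lambda_1$. In particular, $u^T(\Sigma+\lambda_kI)u\le2\lambda_P$ for unit $u$ in the range of $P$. Apply Fact 2 to the vectors $(\Sigma+\lambda_kI)^{-1/2}x_i$. With probability at least $1-\zeta/4$, simultaneously for all such $P$,
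$$\|P(\hat\Sigma-\Sigma)P\|\le\alpha\lambda_P/20. \tag{10}$$

Call a power of two $t$ *relevant* if $1/2\le t\lambda_P\le12$. There are at most five relevant values. In this step we fix data satisfying (10), and a projector $P$ such that $y^t$ has no bad index for any relevant $t$. We show that the round yields $u_j^T\Sigma u_j\ge(1-\alpha)\lambda_j$, except with probability at most $501w$.

Let $s_t=t\|P\hat\Sigma P\|$. By (10) and Lemma 5, $y^t$ is regular for every power of two $t$ with $1\le s_t\le10$.

*The scale.* Taking $\theta=s_t+0.01$ in the definition of $\Psi(0)$ shows that, for every $t$,
$$m(t)\le-\Psi(0)\le(s_t+0.01)^2/2+10^{-4}\log100 .$$
If $1\le s_t\le10$, then Lemma 4 and the bound $\log\det(\theta I-S)\le d\theta$ give
$$m(t)=-\Psi(0)\ge s_t^2/2-10^{-4}s_t .$$
By (10) and Assumption 2, some $t\in\mathcal T$ has $2\le s_t<4$. For this value, $\tilde m(t)\in[1,10]$.

If $s_t<1$, then $\tilde m(t)\le0.6$. If $s_t>5$, there is a power of two $t'\le t$ with $5<s_{t'}\le10$, and the monotonicity in Lemma 2 gives $\tilde m(t)\ge12$. Thus Stage 1 selects a value with $1\le s_t\le5$, except with probability at most $|\mathcal T|e^{-0.4\beta}\le w$.

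*The direction.* Fix such a $t$, and let $S$ and $s$ refer to $y^t$. Rounding moves a point by at most $10^{-5}\alpha$. A point with $\|v\|^2\ge1/960$ is therefore accepted after rounding. By Lemma 4, the acceptance probability satisfies $a\ge(1-w)/48-\xi\ge1/100$.

Rounding changes $v^T(sI-S)v$ by at most $10^{-4}\alpha$. By Lemma 4 and (5), a trial satisfies
$$v^T(sI-S)v\le\frac{d+2\log(1/w)}\beta+10^{-4}\alpha\le\frac\alpha{2000}, \tag{11}$$
except with probability at most $2w+w+\xi\le4w$. By (8), the probability of giving up or of accepting a point that violates (11) is at most $500w$.

An accepted point satisfying (11) has $v^TSv\ge(s-\alpha/2)\|v\|^2\ge(1-\alpha/2)s\|v\|^2$. Since $S=PSP$, we have $Pv\ne0$. The vector $u_j=Pv/\|Pv\|$ then satisfies $u_j^T\hat\Sigma u_j\ge(1-\alpha/2)\|P\hat\Sigma P\|$. By (10),
$$u_j^T\Sigma u_j\ge\{(1-\alpha/2)(1-\alpha/20)-\alpha/20\}\lambda_P\ge(1-\alpha)\lambda_j .$$

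### D.8 Step 6: dependence between rounds

It remains to bound the probability of a bad index, given that $P$ depends on the data. Fix $i$ and $j$. Let $Q$ be the law of the outputs of the first $j-1$ rounds on the actual dataset. Let $Q'$ be their law when $x_i$ is replaced by zero.

Given the past, the likelihood ratio of one round has mean one under $Q'$ and lies in $[e^{-\epsilon_0},e^{\epsilon_0}]$. Its conditional second moment is therefore at most $1+(e^{\epsilon_0}-1)^2\le e^{4\epsilon_0^2}$. Since $k\epsilon_0^2\le1$, the Cauchy–Schwarz inequality gives
$$Q(E)\le e^2\,Q'(E)^{1/2}\quad\text{for every event }E. \tag{12}$$

For given data, let $E_{ij}$ be the set of earlier outputs for which $i$ is a bad index of $y^t$ in round $j$, for some relevant $t$. Here $y^t$ is always formed from the actual data. Under $Q'$, the record $x_i$ is independent of $P$ and the other records jointly.

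For relevant $t$ and $\|u\|\le1$, we have $t(Pu)^T(\Sigma+\lambda_kI)Pu\le24$. Thus Assumption 1 supplies the hypothesis of Lemma 5, part 2, and
$$E\,Q'(E_{ij})\le1000n\,e^{-\tau/(44K_1^2)} .$$
By (12), Jensen's inequality and a union bound, the probability that some $E_{ij}$ occurs is at most
$$nk\,e^2(1000n)^{1/2}e^{-\tau/(88K_1^2)} .$$
Since $k\le n$ and $\tau=C_0\log(n/\zeta)$, this is at most $\zeta/4$ for $C_0$ large.

The total failure probability is at most $\zeta/4+\zeta/4+501kw\le\zeta$. This proves Theorem 1. ∎

## E. Proof of Theorem 2

Let $a=4\alpha\le1/2$, let $U$ be as in Fact 4, and put $\Sigma=I+aUU^T$. Let $\Pi$ be the projector onto the span of the output. For this $\Sigma$, condition (1) implies the event
$$E=\{\|\Pi U\|_F^2\ge k/2\}.$$
Consider also a null experiment in which the data are $N(0,I)$ and independent of $U$. For fixed $\Pi$, the mean of $\|\Pi U\|_F$ is at most $k/d^{1/2}\le k^{1/2}/2$. By Fact 4, the event $E$ has null probability at most $e^{-c_1dk}$, where $c_1>0$ is absolute.

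*The statistical term.* Let the data be $N(0,\Sigma)$. The Kullback–Leibler divergence from the null experiment is $nk\{a-\log(1+a)\}/2\le nka^2/4$. Since $E$ now has probability at least $2/3$, the data processing inequality gives $nka^2/4\ge(2/3)c_1dk-\log2$. For $d_0$ large, this yields $n\ge cd/\alpha^2$.

*The privacy term.* Suppose that, for each $U$, an observation can be coupled with a $N(0,I)$ vector so that the two differ with probability at most $\varrho$. By Markov's inequality, the coupled datasets differ in at most $4n\varrho$ records with probability at least $3/4$. Fact 1 then gives $2/3\le1/4+e^{4\epsilon n\varrho-c_1dk}$. For $d_0$ large, it follows that
$$n\ge c\,\frac{dk}{\epsilon\varrho}. \tag{13}$$
For $N(0,\Sigma)$, Pinsker's inequality allows $\varrho=a(k/8)^{1/2}$. This proves the Gaussian statement.

For the sub-Gaussian statement, use continuity to choose $\varrho\in(0,a]$ with $\varrho\{1+k^{-1}\log(1/\varrho)\}=a$. Put $r^2=k+\log(1/\varrho)$, and let
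$$x=g+b\,r\,U\sigma .$$
Here $g\sim N(0,I)$, $b$ is Bernoulli with mean $\varrho$, and $\sigma$ is uniform on the unit sphere of $\mathbb R^k$, all independent. Then $Exx^T=\Sigma$, and $x=g$ with probability $1-\varrho$.

We check that $br\sigma$ has sub-Gaussian norm bounded by an absolute constant. If $\log(1/\varrho)\le k$, then $r^2\le2k$, and the claim follows from the same property of $k^{1/2}\sigma$. Otherwise $r^2\le2\log(1/\varrho)$, and so $E\exp(b^2r^2/4)\le1+\varrho^{1/2}\le2$. Thus Assumption 1 holds with an absolute constant $K_0$, and Assumption 2 holds with $R=2$.

Finally, $\varrho\le ak/\{k+\log(1/a)\}$, and $\log(1/a)\ge\log(1/\alpha)/3$ because $\alpha\le1/8$. Substituting in (13) completes the proof. ∎

## References

- Applegate, D. and Kannan, R. (1991). Sampling and integration of near log-concave functions. *STOC*.
- Asi, H., Ullman, J. and Zakynthinou, L. (2023). From robustness to privacy and back. *ICML*.
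- Auchmuty, G. (1989). Unconstrained variational principles for eigenvalues of real symmetric matrices. *SIAM J. Math. Anal.* 20.
- Batson, J., Spielman, D. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41.
- Brown (2026). Conjecture 1.1, as reported in Gu et al. (2026).
- Bun, M. and Steinke, T. (2016). Concentrated differential privacy: simplifications, extensions, and lower bounds. *TCC*.
- Chaudhuri, K., Sarwate, A. and Sinha, K. (2013). A near-optimal algorithm for differentially-private principal components. *J. Mach. Learn. Res.* 14.
- Chen, S. and Zhou, S. (2013). Recursive mechanism: towards node differential privacy and unrestricted joins. *SIGMOD*.
- Düngler, J. and Sanyal, A. (2025). An iterative algorithm for differentially private k-PCA with adaptive noise. *NeurIPS*.
- Dwork, C., McSherry, F., Nissim, K. and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. *TCC*.
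- Dwork, C., Talwar, K., Thakurta, A. and Zhang, L. (2014). Analyze Gauss: optimal bounds for privacy-preserving principal component analysis. *STOC*.
- Eckart, C. and Young, G. (1936). The approximation of one matrix by another of lower rank. *Psychometrika* 1.
- Grötschel, M., Lovász, L. and Schrijver, A. (1988). *Geometric Algorithms and Combinatorial Optimization*. Springer.
- Gu, A., Kumar, S., Tian, K. and Yang, C. (2026). Gap-free streaming PCA beyond rank-one updates: near-optimal rates and applications to differential privacy. arXiv:2609.26508.
- Hardt, M. and Talwar, K. (2010). On the geometry of differential privacy. *STOC*.
- Homer, N. et al. (2008). Resolving individuals contributing trace amounts of DNA to highly complex mixtures using high-density SNP genotyping microarrays. *PLoS Genet.* 4.
- Hopkins, S., Kamath, G. and Majid, M. (2022). Efficient mean estimation with pure differential privacy via a sum-of-squares exponential mechanism. *STOC*.
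- Hopkins, S., Kamath, G., Majid, M. and Narayanan, S. (2023). Robustness implies privacy in statistical estimation. *STOC*.
- Jambulapati, A., Kumar, S., Li, J., Pandey, S., Pensia, A. and Tian, K. (2024). Black-box k-to-1-PCA reductions: theory and applications. *COLT*.
- Jambulapati, A., Li, J. and Tian, K. (2020). Robust sub-Gaussian principal component analysis and width-independent Schatten packing. *NeurIPS*.
- Janková, J. and van de Geer, S. (2021). De-biased sparse PCA: inference for eigenstructure of large covariance matrices. *IEEE Trans. Inform. Theory* 67.
- Kapralov, M. and Talwar, K. (2013). On differentially private low rank approximation. *SODA*.
- Kasiviswanathan, S., Nissim, K., Raskhodnikova, S. and Smith, A. (2013). Analyzing graphs with node differential privacy. *TCC*.
- Laha, N., Huey, N., Coull, B. and Mukherjee, R. (2021). On statistical inference with high dimensional sparse CCA. arXiv:2109.11997.
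- Liu, J. and Talwar, K. (2019). Private selection from private candidates. *STOC*.
- Liu, X., Kong, W., Jain, P. and Oh, S. (2022). DP-PCA: statistically optimal and differentially private PCA. *NeurIPS*.
- Liu, X., Kong, W. and Oh, S. (2022). Differential privacy and robust statistics in high dimensions. *COLT*.
- Lovász, L. and Simonovits, M. (1993). Random walks in a convex body and an improved volume algorithm. *Random Structures Algorithms* 4.
- McSherry, F. and Talwar, K. (2007). Mechanism design via differential privacy. *FOCS*.
- Meckes, E. (2019). *The Random Matrix Theory of the Classical Compact Groups*. Cambridge University Press.
- Price, A. et al. (2006). Principal components analysis corrects for stratification in genome-wide association studies. *Nat. Genet.* 38.
- Vershynin, R. (2010). Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.
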